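# A short proof of the weak continuity of the mean curvature measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Trudinger and Wang showed that every upper semicontinuous subsolution of the minimal surface equation has a mean curvature measure, and that these measures converge weakly when the functions converge almost everywhere. We give a short proof of their theorem in its full generality. It uses an integration by parts and Aleksandrov's theorem on convex functions, and needs no Harnack inequality, Perron lifting, or existence or regularity theory. It also exhibits the measure as the divergence of a bounded vector field which converges strongly, with an explicit estimate.

## 1. Introduction

Let $\Omega$ be an open set in $\mathbf R^n$. The mean curvature of the graph of $u\in C^2(\Omega)$ is
$$H_1[u]=\operatorname{div}A(Du),\qquad A(p)=\frac{p}{\sqrt{1+|p|^2}}. \tag{1.1}$$
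For semiconvex functions it makes sense as a measure, by the theory of Federer [F]. Dai, Trudinger and Wang [DTW] found that it also does so for arbitrary subsolutions of $H_1[u]=0$, although these may be discontinuous and unbounded.

Following [DTW], let $SH_1(\Omega)$ be the class of *$H_1$-subharmonic* functions. Its members are the upper semicontinuous functions $u:\Omega\to[-\infty,\infty)$ which are finite a.e. and obey the following comparison principle: if $\omega\Subset\Omega$ is open, $h\in C^2(\overline\omega)$, $H_1[h]\le0$ in $\omega$ and $u\le h$ on $\partial\omega$, then $u\le h$ in $\omega$. We use this principle only for small balls and quadratic polynomials.

The main theorem of [DTW], their Theorem 6.1, attaches to each $u\in SH_1(\Omega)$ a Radon measure $\mu_1[u]$. It equals $H_1[u]\,dx$ when $u\in C^2(\Omega)$, and $\mu_1[u_j]\to\mu_1[u]$ weakly whenever $u_j,u\in SH_1(\Omega)$ and $u_j\to u$ a.e. The proof in [DTW] modifies the $u_j$ in an annulus by Perron liftings, so that their gradients converge there, and then compares fluxes through spheres. Control of the liftings requires the solvability of the Dirichlet problem, the interior gradient estimate and a new Harnack inequality, whose proof is a delicate analysis of level sets.

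In this paper we prove the same theorem (Theorem 4.1) by showing that the fields $A(Du_j)$ converge in $L^2_{loc}$ without any modification. Where two subsolutions differ by less than $\delta$, an integration by parts bounds the squared $L^2$ distance between their fields by $C\delta$. The remaining set has small measure, and there it is enough to know that $|A|\le1$. No bound on the functions or their gradients enters. The Harnack inequality and the existence theorem of [DTW] are separate results, which we neither use nor reprove.

Section 2 contains the integral estimate, Section 3 an approximation by smooth functions, and Section 4 the proof of the theorem. Section 5, which that proof does not need, gives a formula for $\mu_1[u]$ and an extension to signed measures.

Both of our tools come from earlier work. Testing with a truncated difference to obtain convergence of gradients is the method of Boccardo and Murat [BM]. For its use in the potential theory of operators of $p$-Laplace type, see [KM, TW]. Section 3 adapts the argument of Julin and Juutinen [JJ], who combine the standard inf-convolution with Aleksandrov's theorem and mollification, and who point out that this applies to the minimal surface equation. Our contribution is the estimate (2.3) and the observation that these two tools give the whole theorem. In other directions, Dai, Wang and Zhou treated signed measures in [DWZ1] and carried the lifting method over to $k$-curvature operators in [DWZ2]. Formulations in $BV$ by means of bounded vector fields were developed by Scheven and Schmidt [SS] and by Leonardi and Comi [LC].

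## 2. An integral estimate

The matrix $DA(p)$ is symmetric, with eigenvalues $(1+|p|^2)^{-1/2}$ and $(1+|p|^2)^{-3/2}$. Thus
$$|A|\le1,\qquad 0\le DA\le I. \tag{2.1}$$
We have $A(p)-A(q)=S(p-q)$, where $S=\int_0^1DA(q+t(p-q))\,dt$. Since $0\le S\le I$, also $S^2\le S$, and so
$$|A(p)-A(q)|^2\le\big(A(p)-A(q)\big)\cdot(p-q). \tag{2.2}$$
We write $H_1^-[w]=\max(-H_1[w],0)$. A subscript $0$ on a function space indicates compact support.

**Lemma 2.1.** *Let $v,w\in C^2(\Omega)$, $0\le\eta\in C_0^1(\Omega)$ and $\delta>0$. Then*
$$\int\eta\,|A(Dv)-A(Dw)|^2\le2\delta\int\Big(|D\eta|+\eta H_1^-[v]+\eta H_1^-[w]\Big)+4\int_{\{|v-w|\ge\delta\}}\eta. \tag{2.3}$$

**Proof.** Let $\theta=\max(-\delta,\min(v-w,\delta))$. This function is locally Lipschitz, with $D\theta=Dv-Dw$ on $\{|v-w|<\delta\}$ and $D\theta=0$ a.e. elsewhere. Since $0\le\delta\pm\theta\le2\delta$, integration by parts gives
$$\begin{aligned}
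\int A(Dv)\cdot D\big(\eta(\delta+\theta)\big)&=-\int\eta(\delta+\theta)H_1[v]\le2\delta\int\eta H_1^-[v],\\
\int A(Dw)\cdot D\big(\eta(\delta-\theta)\big)&=-\int\eta(\delta-\theta)H_1[w]\le2\delta\int\eta H_1^-[w].
\end{aligned}$$
Add the two lines. The vector multiplying $D\eta$ is $(\delta+\theta)A(Dv)+(\delta-\theta)A(Dw)$, which has length at most $2\delta$. Hence
$$\int_{\{|v-w|<\delta\}}\eta\,\big(A(Dv)-A(Dw)\big)\cdot(Dv-Dw)\le2\delta\int\Big(|D\eta|+\eta H_1^-[v]+\eta H_1^-[w]\Big).$$
Now apply (2.2) on $\{|v-w|<\delta\}$, and the bound $|A(Dv)-A(Dw)|^2\le4$ on its complement. $\square$

## 3. Approximation by smooth functions

Lemma 2.1 does not require exact subsolutions. Accordingly, we call $\{w_k\}\subset C^2(\Omega)$ an *approximating sequence* for $u$ if
$$w_k\to u\ \text{ a.e.},\qquad H_1^-[w_k]\to0\ \text{ in }L^1_{loc}(\Omega). \tag{3.1}$$
To construct one we use Aleksandrov's theorem [EG, §6.4]: *if $f:\mathbf R^n\to\mathbf R$ is convex, then for a.e. $x$ there is a polynomial $P$ of degree at most two with $f(x+z)=P(z)+o(|z|^2)$ as $z\to0$.* We also need the usual pointwise form of the comparison principle.

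**Lemma 3.1.** *Let $u\in SH_1(\Omega)$ and $y\in\Omega$. Suppose $P$ is a polynomial of degree at most two such that $u(y)=P(0)$ and $u(y+z)\le P(z)+o(|z|^2)$ as $z\to0$. Then $H_1[P](0)\ge0$.*

**Proof.** Otherwise, fix $\sigma>0$ so small that $Q=P+2\sigma|z|^2$ satisfies $H_1[Q](0)<0$. For small $s>0$, the function $h(y+z)=Q(z)-\sigma s^2$ has $H_1[h]<0$ in $B_s(y)$. On $|z|=s$ we have $h(y+z)=P(z)+\sigma s^2\ge u(y+z)$. But $h(y)<u(y)$, contrary to the comparison principle. $\square$

**Theorem 3.1.** *Every $u\in SH_1(\Omega)$ has an approximating sequence.*

**Proof.** Let $\omega\Subset\Omega$ be open and nonempty, and let $0<r<\operatorname{dist}(\omega,\partial\Omega)$. It suffices to find $w\in C^\infty(\mathbf R^n)$ such that
$$u(x)-r\le w(x)\le\sup_{B_r(x)}u+r\quad\text{for }x\in\omega,\qquad\int_\omega H_1^-[w]\le r. \tag{3.2}$$
Indeed, we can then let $\omega$ exhaust $\Omega$ while $r\to0$. By upper semicontinuity, the resulting functions converge to $u$ at every point.

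**Step 1.** The set $K=\{y:\operatorname{dist}(y,\omega)\le r\}$ is a compact subset of $\Omega$, so $M=\max_Ku$ is finite. As $u$ is finite a.e., we can cover $\overline\omega$ by finitely many balls $B_{r/2}(y_i)$ with $y_i\in\omega$ and $m=\min_iu(y_i)>-\infty$. Fix $\lambda>0$ with $\frac34\lambda r^2>M-m$, and form the sup-convolution
$$v(x)=\max_{y\in K}\big(u(y)-\lambda|x-y|^2\big),\qquad x\in\mathbf R^n. \tag{3.3}$$
The function $v+\lambda|x|^2$ is finite and is a supremum of affine functions, so it is convex. For $x\in\omega$,
$$v(x)\ge m-\tfrac14\lambda r^2>M-\lambda r^2.$$
Hence any maximizer $y$ in (3.3) lies in the open ball $B_r(x)\subset K$. In particular
$$u(x)\le v(x)\le\sup_{B_r(x)}u\qquad\text{for }x\in\omega. \tag{3.4}$$

**Step 2.** By Aleksandrov's theorem, for a.e. $x\in\omega$ there is a polynomial $P$ of degree at most two with
$$v(x+z)=P(z)+R(z),\qquad R(z)=o(|z|^2). \tag{3.5}$$
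Let $y$ be a maximizer in (3.3) for such an $x$. For small $z$ we have $y+z\in K$, and therefore
$$u(y+z)\le v(x+z)+\lambda|x-y|^2,$$
with equality at $z=0$. Lemma 3.1, applied to $P$ plus the constant $\lambda|x-y|^2$, gives $H_1[P](0)\ge0$.

**Step 3.** Let $v_\varepsilon=v*\rho_\varepsilon$, where $\rho_\varepsilon\ge0$ is a standard radial mollifier supported in $\overline B_\varepsilon(0)$. Since $v+\lambda|x|^2$ is convex, $D^2v_\varepsilon\ge-2\lambda I$. By (2.1),
$$H_1[v_\varepsilon]=\operatorname{tr}\big(DA(Dv_\varepsilon)\,D^2v_\varepsilon\big)\ge-2n\lambda. \tag{3.6}$$
At a point $x\in\omega$ where (3.5) holds, $P*\rho_\varepsilon-P$ is constant, and
$$|D^i(R*\rho_\varepsilon)(0)|\le C\varepsilon^{-i}\sup_{B_\varepsilon(0)}|R|\to0\qquad(i=1,2).$$
Thus $Dv_\varepsilon(x)\to DP(0)$ and $D^2v_\varepsilon(x)\to D^2P(0)$, so that $H_1[v_\varepsilon](x)\to H_1[P](0)\ge0$. Hence $H_1^-[v_\varepsilon]\to0$ a.e. in $\omega$. By (3.6) and dominated convergence, $\int_\omega H_1^-[v_\varepsilon]\to0$.

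Finally, $v_\varepsilon\to v$ uniformly on $\omega$. In view of (3.4), $w=v_\varepsilon$ satisfies (3.2) for small $\varepsilon$. $\square$

## 4. Weak convergence

We first construct the vector field which takes the place of $A(Du)$.

**Lemma 4.1.** *For each $u\in SH_1(\Omega)$ there is a vector field $T[u]$, with $|T[u]|\le1$, such that $A(Dw_k)\to T[u]$ in $L^2_{loc}(\Omega)$ for every approximating sequence $\{w_k\}$ for $u$. If $u,v\in SH_1(\Omega)$, $0\le\eta\in C^1_0(\Omega)$ and $\delta>0$, then*
$$\int\eta\,|T[u]-T[v]|^2\le2\delta\int|D\eta|+4\int_{\{|u-v|\ge\delta\}}\eta. \tag{4.1}$$

**Proof.** By Theorem 3.1, $u$ has an approximating sequence $\{w_k\}$. Since $u$ is finite a.e., $w_k-w_l\to0$ a.e. as $k,l\to\infty$. Lemma 2.1 and dominated convergence give
$$\limsup_{k,l\to\infty}\int\eta\,|A(Dw_k)-A(Dw_l)|^2\le2\delta\int|D\eta|.$$
As $\delta$ and $\eta$ are arbitrary, $\{A(Dw_k)\}$ is a Cauchy sequence in $L^2_{loc}(\Omega)$. Let $T[u]$ be its limit; clearly $|T[u]|\le1$. Two approximating sequences for $u$ can be interlaced to form a third, so the limit does not depend on the sequence.

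Now let $\{\tilde w_k\}$ be an approximating sequence for $v$, and apply (2.3) to $w_k$ and $\tilde w_k$. Since
$$\limsup_{k\to\infty}\chi_{\{|w_k-\tilde w_k|\ge\delta\}}\le\chi_{\{|u-v|\ge\delta\}}\quad\text{a.e.},$$
we obtain (4.1) in the limit, by Fatou's lemma. $\square$

**Theorem 4.1** (Dai–Trudinger–Wang)**.** *To each $u\in SH_1(\Omega)$ there corresponds a nonnegative Radon measure $\mu_1[u]$ on $\Omega$ with the following properties.*

*(i) If $u\in C^2(\Omega)$, then $\mu_1[u]=H_1[u]\,dx$.*

*(ii) If $u_j\in SH_1(\Omega)$ and $u_j\to u$ a.e., then $\mu_1[u_j]\to\mu_1[u]$ weakly, that is, $\int\varphi\,d\mu_1[u_j]\to\int\varphi\,d\mu_1[u]$ for all $\varphi\in C^0_0(\Omega)$.*

**Proof.** Let $\{w_k\}$ be an approximating sequence for $u$. For $0\le\varphi\in C_0^\infty(\Omega)$, Lemma 4.1 and (3.1) give
$$-\int T[u]\cdot D\varphi=\lim_{k\to\infty}\int\varphi\,H_1[w_k]\ge0.$$
So $\operatorname{div}T[u]$ is a nonnegative distribution, and hence a Radon measure. We take it as $\mu_1[u]$:
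$$\int\varphi\,d\mu_1[u]=-\int T[u]\cdot D\varphi,\qquad\varphi\in C^\infty_0(\Omega). \tag{4.2}$$

If $u\in C^2(\Omega)$, then $H_1[u]\ge0$ by Lemma 3.1, so $w_k=u$ is an approximating sequence. Thus $T[u]=A(Du)$, which proves (i).

For (ii), take $v=u_j$ in (4.1), let $j\to\infty$, and then let $\delta\to0$. This shows that
$$T[u_j]\to T[u]\quad\text{in }L^2_{loc}(\Omega). \tag{4.3}$$
By (4.2), the assertion holds for $\varphi\in C_0^\infty(\Omega)$. If $E\subset\Omega$ is compact and $\chi_E\le\eta\in C_0^\infty(\Omega)$, then (4.2) also gives $\mu_1[u_j](E)\le\int|D\eta|$ for all $j$. The assertion therefore extends to $\varphi\in C^0_0(\Omega)$ by uniform approximation. $\square$

**Remark 4.1.** In [DTW] the measure is defined as the weak limit of $H_1[u_j]\,dx$ along smooth $H_1$-subharmonic functions $u_j\to u$. By (i) and (ii), it coincides with the measure (4.2).

## 5. Remarks

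The estimate (4.1) also identifies the field $T[u]$, and so describes $\mu_1[u]$ without reference to any approximation. For the corresponding formula for weak solutions in $BV$, see [LC].

**Corollary 5.1.** *Every $u\in SH_1(\Omega)$ has an approximate gradient $\nabla u$ almost everywhere, and in the sense of distributions*
$$\mu_1[u]=\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.$$

**Proof.** The functions $w_k$ constructed in Theorem 3.1 are locally uniformly bounded above, by (3.2). Fix $t>0$ and $0\le\eta\in C^1_0(\Omega)$, and put $g_k=\max(w_k+t,0)$. Multiply $H_1[w_k]$ by $\eta g_k$ and integrate by parts. Since $A(p)\cdot p\ge|p|-1$, we get
$$\int\eta\,|Dg_k|\le\int\eta+\int g_k\big(|D\eta|+\eta H_1^-[w_k]\big)\le C,$$
with $C$ independent of $k$. Hence $\max(u+t,0)\in BV_{loc}(\Omega)$. Functions in $BV_{loc}$ are approximately differentiable a.e. [EG, §6.1]. So the same is true of $u$ on $\{u>-t\}$ and, $t$ being arbitrary, on $\Omega$.

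Let $x$ be a Lebesgue point of $T[u]$ at which $u$ is approximately differentiable, and let $\ell(y)=u(x)+\nabla u(x)\cdot(y-x)$. Affine functions belong to $SH_1(\Omega)$, by the maximum principle. Apply (4.1) with $v=\ell$, $\delta=\varepsilon r$, and a cut-off function satisfying $\chi_{B_r(x)}\le\eta\le\chi_{B_{2r}(x)}$ and $|D\eta|\le2/r$. This gives
$$r^{-n}\int_{B_r(x)}\big|T[u]-A(\nabla u(x))\big|^2\le C(n)\,\varepsilon+4r^{-n}\big|B_{2r}(x)\cap\{|u-\ell|\ge\varepsilon r\}\big|.$$
The last term tends to zero with $r$, by approximate differentiability. Letting $r\to0$ and then $\varepsilon\to0$, we find $T[u](x)=A(\nabla u(x))$. $\square$

**Remark 5.1.** The sign of the curvature plays only a small part; compare [DWZ1]. Suppose that $u_j\in C^2(\Omega)$ converge a.e. to a finite function $u$, and that $H_1^-[u_j]$ is merely bounded in $L^1_{loc}(\Omega)$. The curvature terms in (2.3) carry the factor $\delta$, so the proof of Lemma 4.1 still shows that $A(Du_j)$ converges in $L^2_{loc}(\Omega)$ to a field depending only on $u$. Moreover, for $0\le\eta\in C_0^1(\Omega)$,
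$$\int\eta\,|H_1[u_j]|\le\int|D\eta|+2\int\eta H_1^-[u_j].$$
Hence $H_1[u_j]\,dx$ converges weakly to a locally finite signed measure which depends only on $u$.

## References

[BM] L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581–597.

[DTW] Q. Dai, N.S. Trudinger and X.-J. Wang, The mean curvature measure, J. Eur. Math. Soc. 14 (2012), 779–800. Numbering follows arXiv:0912.0341.

[DWZ1] Q. Dai, X.-J. Wang and B. Zhou, The signed mean curvature measure, in *Analysis, Complex Geometry, and Mathematical Physics: In Honor of Duong H. Phong*, Amer. Math. Soc., 2015, 23–32.

[DWZ2] Q. Dai, X.-J. Wang and B. Zhou, A potential theory for the $k$-curvature equation, arXiv:1703.01607.

[EG] L.C. Evans and R.F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[F] H. Federer, Curvature measures, Trans. Amer. Math. Soc. 93 (1959), 418–491.

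[JJ] V. Julin and P. Juutinen, A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation, Comm. Partial Differential Equations 37 (2012), 934–946.

[KM] T. Kilpeläinen and J. Malý, Degenerate elliptic equations with measure data and nonlinear potentials, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 591–613.

[LC] G.P. Leonardi and G.E. Comi, The prescribed mean curvature measure equation in non-parametric form, arXiv:2302.10592.

[SS] C. Scheven and T. Schmidt, BV supersolutions to equations of 1-Laplace and minimal surface type, J. Differential Equations 261 (2016), 1904–1932.

[TW] N.S. Trudinger and X.-J. Wang, On the weak continuity of elliptic operators and applications to potential theory, Amer. J. Math. 124 (2002), 369–410.
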